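\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Positive curvature without holomorphic functions]{Positive holomorphic sectional curvature does not force the existence of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

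\begin{abstract}
We show that in every dimension $n\ge 2$ there is a complete noncompact K\"ahler manifold of positive holomorphic sectional curvature on which all holomorphic functions are constant. The proof uses toric manifolds whose moment polyhedra have infinitely many facets and an irrational recession cone. The volume growth can be made arbitrarily close to Euclidean, and at the same time the curvature decay arbitrarily close to quadratic. The method also shows that any closed convex cone without lines can be prescribed as the cone of exponents of the holomorphic functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete noncompact Riemann surface of positive curvature is biholomorphic to the complex plane \cite{Huber}. Much of the theory of noncompact K\"ahler manifolds grew out of the wish to extend this fact to higher dimensions, where there are several inequivalent notions of positive curvature. For each of them, the first thing to decide is whether it produces holomorphic functions.

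Greene and Wu proved that a complete noncompact K\"ahler manifold of positive sectional curvature is Stein \cite{GW}. Ni and Tam reached the same conclusion for nonnegative bisectional curvature and Euclidean volume growth \cite{NT}. Yau conjectured that positive bisectional curvature forces the manifold to be $\C^n$, and a proof is given in the recent preprint \cite{OAI}.

Positivity of the \emph{holomorphic sectional curvature} is a weaker condition, as Hitchin's metrics on the Hirzebruch surfaces show \cite{Hitchin}. It still has strong consequences. Yang proved that a compact K\"ahler manifold with this property is projective and rationally connected \cite{Yang}. In the noncompact case it is this curvature that governs the growth of holomorphic functions: Liu showed that it is nonnegative if and only if Hadamard's three circle theorem holds, and he deduced the sharp upper bound for the dimension of the spaces of holomorphic functions of polynomial growth \cite{Liu}. Further questions on passing from bisectional to holomorphic sectional curvature are raised in \cite[Section~6]{CDHL}.

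\subsection{Statement of the main result}

Liu's results limit the number of holomorphic functions from above. They leave open the existence question, which to our knowledge has not been answered.

\smallskip
\emph{Does every complete noncompact K\"ahler manifold of positive holomorphic sectional curvature carry a nonconstant holomorphic function?}
\smallskip

Strict positivity matters here, because there are noncompact flat quotients of $\C^n$ with only constant holomorphic functions. The standard examples with positive curvature live on $\C^n$ and on total spaces of negative line bundles (see for instance \cite{Wang}), and these have many holomorphic functions. We show that the answer is negative as soon as the dimension is greater than one.

\begin{introthm}[Theorem~\ref{thm:main} and Proposition~\ref{prop:more}]\label{intro:main}
For every $n\ge2$ there is a complete, noncompact, simply connected K\"ahler manifold $X$ of dimension $n$ with positive holomorphic sectional curvature such that $\caO(X)=\C$. Moreover, $X$ has no nonzero holomorphic forms of positive degree and no plurisubharmonic exhaustion function.
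\end{introthm}

The manifold $X$ is toric, and the proof translates both the curvature and the function theory into convex geometry. Holomorphic functions correspond to the lattice points in the recession cone of the moment polyhedron. If the polyhedron has finitely many facets, this cone is rational, so there are nonconstant functions whenever the manifold is noncompact. With infinitely many facets the cone can be nonzero and yet miss every nonzero lattice point. We let the facets recede quickly enough for the series defining Guillemin's metric \cite{Guillemin} to converge, and we express the holomorphic sectional curvature as the residual of a least squares problem (Lemma~\ref{lem:curv}).

The closest earlier result is due to S.~Zhang \cite{Zhang}, who proved that on a \emph{compact} toric manifold the metric coming from Delzant's construction \cite{Delzant} has positive holomorphic sectional curvature. The underlying principle, that K\"ahler quotients of flat space have nonnegative holomorphic sectional curvature, is known; see \cite{Lee} and the references there. Lemma~\ref{lem:curv} is a form of it with infinitely many facets. Complete metrics built from infinitely many widely spaced pieces go back to Anderson, Kronheimer and LeBrun \cite{AKL} and to Goto \cite{Goto}, and K\"ahler metrics on toric manifolds of infinite type are studied in \cite{KaLau}. The infinite tower of blow-ups that we use is of the kind familiar from the work of Inoue and Kato \cite{Inoue,Kato}.

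Our example has infinite second Betti number. We do not know whether there is one of finite topological type.

\subsection{Prescribing the holomorphic functions}

When the compact torus $T=(S^1)^n$ acts holomorphically on $X$, we call $m\in\Z^n$ a \emph{weight} of $\caO(X)$ if some nonzero holomorphic function transforms under $T$ by the character $m$. Our second result says that the cone containing the weights need be neither rational nor polyhedral.

\begin{introthm}[Theorem~\ref{thm:cone}]\label{intro:cone}
Let $\sigma\subset\R^n$ be a nonzero closed convex cone containing no line. There is a complete noncompact K\"ahler manifold $X$ of dimension $n$ with positive holomorphic sectional curvature, and an effective action of $T$ by holomorphic isometries, such that the set of weights of $\caO(X)$ is $\sigma\cap\Z^n$.
\end{introthm}

\subsection{Volume growth and curvature decay}

Existence theorems for holomorphic functions often assume Euclidean volume growth or quadratic curvature decay. The metric in Theorem~\ref{intro:main} can be chosen to miss both conditions by as little as one wishes.

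\begin{introthm}[Theorem~\ref{thm:asym}]\label{intro:asym}
Let $\psi\colon[0,\infty)\to[1,\infty)$ be continuous, nondecreasing and unbounded. The manifold in Theorem~\ref{intro:main} can be chosen, together with a base point $p$, so that for all large $r$
\[
\vol B(p,r)\ge \frac{r^{2n}}{\psi(r)}
\qquad\text{and}\qquad
\sup_{d(p,q)=r}|\Rm|(q)\le\frac{\psi(r)}{r^2}.
\]
\end{introthm}

In particular the curvature is bounded.

\subsection{Outline of the paper}

Section~\ref{sec:basic} fixes conventions and introduces the sequences of affine functions that define our polyhedra. In Section~\ref{sec:general} we attach a complete K\"ahler manifold to each such sequence, give a criterion for its curvature to be positive (Proposition~\ref{prop:positive}), and determine its holomorphic functions (Proposition~\ref{prop:functions}). In Section~\ref{sec:tower} we study one explicit sequence, given by a Fibonacci type recurrence. Theorems~\ref{intro:main} and~\ref{intro:cone} are proved in Section~\ref{sec:proof}, and Theorem~\ref{intro:asym} in Section~\ref{sec:asym}.

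\section{Basic definitions}\label{sec:basic}

\subsection{Holomorphic sectional curvature}

Let $g=\sum h_{a\bar b}\,dt_a\,d\bar t_b$ be a K\"ahler metric written in holomorphic coordinates. Its curvature tensor is
\begin{equation}\label{eq:R}
R_{a\bar bc\bar d}=-\partial_c\partial_{\bar d}h_{a\bar b}+\sum_{e,f}h^{\bar fe}\,\partial_ch_{a\bar f}\,\partial_{\bar d}h_{e\bar b}.
\end{equation}
The \emph{holomorphic sectional curvature} of a vector $v$ of type $(1,0)$ with $h(v,\bar v)=1$ is $K(v)=2R(v,\bar v,v,\bar v)$. In dimension one this is the Gauss curvature. The tensor $R$ is recovered from $K$ by polarization, so at each point
\begin{equation}\label{eq:polar}
|\Rm|\le C_n\max_v|K(v)|,
\end{equation}
where $C_n$ depends only on the dimension.

\subsection{Admissible sequences}

Let $V=\R^n$, with the norm $\|x\|=\sum|x_a|$. Let $N$ be the lattice of linear forms on $V$ with integer coefficients, and let $|\cdot|$ be the dual norm on $N_\R$. We identify $T$ with $N_\R/2\pi N$.

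Consider a sequence of affine functions
\[
\ell_k(x)=\nu_k(x)+c_k,\qquad \nu_k\in N\setminus\{0\},\quad c_k>0,\quad k\ge0,
\]
and put
\[
P=\{x\in V\mid \ell_k(x)\ge0\ \text{for all }k\},\qquad
P^\circ=\{x\in V\mid \ell_k(x)>0\ \text{for all }k\}.
\]
A set $I$ of $n$ indices is called \emph{basic} if $(\nu_i)_{i\in I}$ is a basis of $N$. For such a set we write
\[
P_I=\{x\in P\mid \ell_k(x)>0\ \text{for all }k\notin I\}.
\]

\begin{df}
The sequence $(\ell_k)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\sum_k|\nu_k|^2/c_k<\infty$;
\item[(A2)] every point of $P$ lies in $P_I$ for some basic set $I$.
\end{enumerate}
\end{df}

Since $|\nu_k|\ge1$, condition (A1) gives $|\nu_k|/c_k\to0$. Hence, uniformly on each bounded subset of $V$,
\begin{equation}\label{eq:tail}
c_k/2\le\ell_k\le2c_k\qquad\text{for all large }k.
\end{equation}
It follows that $P$ is locally defined by finitely many inequalities, that $P^\circ$ is its interior, and that $P_I$ is open in the orthant $\{\ell_i\ge0,\ i\in I\}$. Note that $0\in P^\circ$.

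\begin{df}
The \emph{recession cone} of $P$ is
\[
\rec(P)=\{m\in V\mid\nu_k(m)\ge0\ \text{for all }k\}.
\]
\end{df}

Thus $m\in\rec(P)$ if and only if $P$ contains the ray $\R_{\ge0}m$.

\begin{df}
The \emph{potential} of an admissible sequence is the function
\[
u=\sum_k\bigl(\ell_k\log(\ell_k/c_k)-\nu_k\bigr)\colon P^\circ\longrightarrow\R.
\]
\end{df}

By (A1) and \eqref{eq:tail}, on each bounded subset of $V$ a tail of this series converges uniformly together with all its derivatives. We write $u_j$ for the $j$-th derivative, viewed as a symmetric $j$-linear form on $V$. Then
\begin{equation}\label{eq:derivs}
\begin{aligned}
u_1&=\sum_k\log(\ell_k/c_k)\,\nu_k, &\qquad u_2&=\sum_k\frac{\nu_k^{\otimes2}}{\ell_k},\\
u_3&=-\sum_k\frac{\nu_k^{\otimes3}}{\ell_k^2}, & u_4&=2\sum_k\frac{\nu_k^{\otimes4}}{\ell_k^3}.
\end{aligned}
\end{equation}
The form $G=u_2$ is positive definite. We denote its inverse by $H$, and view it either as a bilinear form on $N_\R$ or as a map $N_\R\to V$. All these tensors are extended complex multilinearly.

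\section{Polyhedra, K\"ahler metrics and holomorphic functions}\label{sec:general}

Throughout this section $(\ell_k)$ is an admissible sequence. The first two subsections follow the usual construction of toric K\"ahler manifolds \cite{Delzant,Guillemin,Abreu,KL}. We give the details because there are infinitely many facets.

\subsection{From admissible sequences to manifolds}

Let $X$ be the quotient of $P\times T$ in which $(x,\theta)$ and $(x,\theta')$ are identified when $\theta-\theta'$ lies in the subtorus tangent to the span of those $\nu_k$ with $\ell_k(x)=0$. This space is connected, the torus $T$ acts on it, and the projection $\mu\colon X\to P$ is proper. The subset $X^\circ=P^\circ\times T$ is open and dense.

For a basic set $I$, write $\theta=\sum_{i\in I}\theta_i\nu_i$ and
\[
w_i=\sqrt{\ell_i}\,e^{\ii\theta_i},\qquad i\in I.
\]
These functions identify $\mu^{-1}(P_I)$ with an open subset of $\C^n$, on which every $\ell_k$ is an affine function of the $|w_i|^2$.

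\begin{lem}
These charts make $X$ a smooth manifold.
\end{lem}

\begin{proof}
The charts are countable in number, and they cover $X$ by (A2). Two points either have different images under $\mu$ or lie in a common chart, so $X$ is Hausdorff. Let $I'$ be another basic set, with coordinates $w_i'$, and write $\nu_k=\sum_{i\in I'}e_{ki}\nu_i$ with $e_{ki}\in\Z$. On the overlap we have $\ell_k>0$ for all $k\notin I\cap I'$. So the functions $E_i=\prod_{k\in I\setminus I'}(w_k/|w_k|)^{e_{ki}}$ are smooth there. The transition map is given by $w_i'=w_iE_i$ for $i\in I\cap I'$ and $w_i'=\sqrt{\ell_i}\,E_i$ for $i\in I'\setminus I$, and is therefore smooth.
\end{proof}

\subsection{From admissible sequences to K\"ahler metrics}

As $G$ is positive definite, the map
\[
t=\tfrac12u_1(x)+\ii\,\theta\colon X^\circ\longrightarrow N_\C/2\pi\ii N
\]
is a local diffeomorphism. We give $X^\circ$ the complex structure for which $t$ is holomorphic, and the Hermitian metric
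\begin{equation}\label{eq:metric}
g=H(dt,d\bar t)=\tfrac14G(dx,dx)+H(d\theta,d\theta).
\end{equation}
Its fundamental form is $\omega=\frac12\sum_{i\in I}d\ell_i\wedge d\theta_i$, for any basic set $I$. This form is closed, so $g$ is K\"ahler. It also follows that
\begin{equation}\label{eq:volume}
\vol\mu^{-1}(A)=\pi^n\Leb(A)
\end{equation}
for measurable $A\subset P$, where $\Leb$ is Lebesgue measure.

\begin{prop}\label{prop:kahler}
The K\"ahler structure of $X^\circ$ extends to a complete K\"ahler structure on $X$, invariant under $T$.
\end{prop}

\begin{proof}
Fix a basic set $I$ and use $y_i=\ell_i=|w_i|^2$, $i\in I$, as affine coordinates on $V$. Let $Y$ be the diagonal matrix with entries $y_i$. Then $G=Y^{-1}+B$, where $B=\sum_{k\notin I}\nu_k^{\otimes2}/\ell_k$ is smooth and positive semidefinite near $P_I$. On $P_I$ the eigenvalues of $BY$ are nonnegative, so $B'=(1+BY)^{-1}B$ is smooth. We have $H=Y-YB'Y$, and therefore
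\[
g=\sum_i|dw_i|^2+\frac14\sum_{i,j}B_{ij}\,dy_i\,dy_j-\sum_{i,j}B'_{ij}\,(y_i\,d\theta_i)(y_j\,d\theta_j).
\]
The forms $dy_i=d|w_i|^2$ and $y_i\,d\theta_i=\im(\bar w_i\,dw_i)$ are smooth on the whole chart, hence so is $g$. The form $\omega=\frac{\ii}{2}\sum dw_i\wedge d\bar w_i$ is smooth and nondegenerate there. Thus the tensor $J$ defined by $g=\omega(\cdot,J\cdot)$ is smooth on $X$. By continuity $J^2=-1$ and the Nijenhuis tensor of $J$ vanishes. Also $g$ is positive semidefinite and nondegenerate. So $(g,J,\omega)$ is a K\"ahler structure on $X$. It is invariant under $T$ because it is so on $X^\circ$.

The function $f=(1+\sum_{i\in I}\ell_i)^{1/2}$ is smooth and proper on $X$. On $X^\circ$ the Cauchy--Schwarz inequality gives
\[
df^2\le\sum_{i\in I}\frac{d\ell_i^2}{4\ell_i}\le g.
\]
So $|df|\le1$ on $X$, and $g$ is complete.
\end{proof}

\subsection{Criterion for positive curvature}

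\begin{lem}\label{lem:curv}
Let $v\in N_\C$ be a unit vector of type $(1,0)$, written in the coordinates $t$, at a point over $x\in P^\circ$. Put $\zeta=Hv$ and $a_k=|\nu_k(\zeta)|^2/\ell_k(x)$. Then $\sum_ka_k=1$ and
\begin{equation}\label{eq:K}
K(v)=4\min_{\eta\in V}\sum_k\frac{(a_k-\nu_k(\eta))^2}{\ell_k(x)}.
\end{equation}
\end{lem}

\begin{proof}
First, $\sum a_k=G(\zeta,\bar\zeta)=H(v,\bar v)=1$.

Let $\phi$ be the Legendre transform of $u$, a function of $s=u_1(x)=t+\bar t$, and let $\phi_j$ be its $j$-th derivative. Then $\phi_2=H$ is the matrix of the metric, and \eqref{eq:R} becomes
\begin{equation}\label{eq:Rphi}
R(v,\bar v,v,\bar v)=-\phi_4(v,v,\bar v,\bar v)+G\bigl(\phi_3(v,v,\cdot),\phi_3(\bar v,\bar v,\cdot)\bigr).
\end{equation}
Differentiating along $v$ in the variable $s$ is the same as differentiating along $Hv$ in the variable $x$. Applying this to $H=G^{-1}$ gives
\[
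\phi_3(v_1,v_2,v_3)=-u_3(Hv_1,Hv_2,Hv_3).
\]
Put $\alpha=u_3(\zeta,\zeta,\cdot)$ and $\beta=u_3(\zeta,\bar\zeta,\cdot)$. Then $\phi_3(v,v,\cdot)=-H\alpha$. Differentiating $\phi_3(v,v,\bar v)$ along $\bar v$ gives
\[
\phi_4(v,v,\bar v,\bar v)=-u_4(\zeta,\zeta,\bar\zeta,\bar\zeta)+H(\alpha,\bar\alpha)+2H(\beta,\beta).
\]
The terms with $\alpha$ cancel in \eqref{eq:Rphi}. By \eqref{eq:derivs} we are left with
\[
R(v,\bar v,v,\bar v)=2\sum_k\frac{a_k^2}{\ell_k}-2H(\beta,\beta),\qquad \beta=-\sum_k\frac{a_k}{\ell_k}\,\nu_k.
\]
On the other hand, the sum in \eqref{eq:K} equals $\sum a_k^2/\ell_k+2\beta(\eta)+G(\eta,\eta)$. Its minimum is attained at $\eta=-H\beta$ and equals $\sum a_k^2/\ell_k-H(\beta,\beta)$.
\end{proof}

\begin{prop}\label{prop:positive}
Assume that $\eta=0$ is the only vector in $V$ such that
\begin{equation}\label{eq:decay}
\nu_k(\eta)=O\bigl(|\nu_k|^2/c_k\bigr)\qquad\text{as }k\to\infty.
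\end{equation}
Then $X$ has positive holomorphic sectional curvature at every point.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:curv} and continuity, $K\ge0$ on $X$. Suppose that $K$ vanishes on some unit vector. Approximate it by unit vectors $v^{(j)}$ at points of $X^\circ$, lying over a bounded sequence $x^{(j)}\in P^\circ$. Let $\zeta^{(j)}$ and $a_k^{(j)}\in[0,1]$ be as in Lemma~\ref{lem:curv}, and let $\eta^{(j)}$ attain the minimum in \eqref{eq:K}. For each fixed $k$,
\[
\bigl(a_k^{(j)}-\nu_k(\eta^{(j)})\bigr)^2\le\tfrac14\,\ell_k(x^{(j)})\,K(v^{(j)})\longrightarrow0 .
\]
Letting $k$ run through a basic set, we see that $\eta^{(j)}$ is bounded. After passing to a subsequence it converges to some $\eta$, and then $a_k^{(j)}\to\nu_k(\eta)$ for every $k$.

The sequence $\zeta^{(j)}$ is bounded too, since $|\nu_k(\zeta^{(j)})|^2\le\ell_k(x^{(j)})$. By \eqref{eq:tail} there are $C$ and $k_0$ such that
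\[
0\le a_k^{(j)}\le C|\nu_k|^2/c_k\qquad\text{for all $j$ and all }k\ge k_0.
\]
Hence $\eta$ satisfies \eqref{eq:decay}, and so $\eta=0$. But the same bound and (A1) allow us to apply dominated convergence, which gives $\sum_k\nu_k(\eta)=\lim_j\sum_ka_k^{(j)}=1$. This is a contradiction.
\end{proof}

\subsection{Criterion for having only constant holomorphic functions}

For $m\in\Z^n$ let $\chi^m=e^{t(m)}$. This is a nowhere vanishing holomorphic function of weight $m$ on $X^\circ$, and
\begin{equation}\label{eq:chi}
|\chi^m|^2=\prod_k(\ell_k/c_k)^{\nu_k(m)}.
\end{equation}
In the chart of a basic set $I$ we therefore have
\begin{equation}\label{eq:chichart}
\chi^m=F\cdot\prod_{i\in I}w_i^{\nu_i(m)},
\end{equation}
where $F$ is smooth and positive on the whole chart.

\begin{prop}\label{prop:functions}
The set of weights of $\caO(X)$ is $\rec(P)\cap\Z^n$. If this set is $\{0\}$, then $\caO(X)=\C$.
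\end{prop}

\begin{proof}
If $m\in\rec(P)\cap\Z^n$, then $\chi^m$ extends smoothly to $X$ by \eqref{eq:chichart}. The extension is holomorphic by continuity.

Conversely, let $f\ne0$ be a holomorphic function of weight $m$. On the connected set $X^\circ$ the quotient $f/\chi^m$ is holomorphic and independent of $\im t$, so it is a nonzero constant. Suppose that $m\notin\rec(P)$, and let $\lambda_0>0$ be the largest number with $\lambda_0m\in P$. The set of $k$ with $\ell_k(\lambda_0m)=0$ is finite and nonempty, and each such $k$ has $\nu_k(m)=-c_k/\lambda_0<0$. By \eqref{eq:chi}, the value of $|f|$ over $\lambda m$ tends to infinity as $\lambda\uparrow\lambda_0$. This is impossible, since the preimage under $\mu$ of the segment $[0,\lambda_0m]$ is compact.

Finally, let $f\in\caO(X)$ be arbitrary. Its Fourier components
\[
f_m(q)=(2\pi)^{-n}\int_Tf(\theta\cdot q)\,e^{-\ii\theta(m)}\,d\theta
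\]
are holomorphic on $X$ and have weight $m$. If $0$ is the only weight, then $f=f_0$, and we have just seen that $f_0$ is a multiple of $\chi^0=1$.
\end{proof}

\section{An infinite tower of blow-ups}\label{sec:tower}

\subsection{The sequence}

Let $n\ge2$. Let $\nu_0,\dots,\nu_{n-1}$ be the coordinate functions on $V$, and define $\nu_n,\nu_{n+1},\dots$ successively by the relations
\begin{equation}\label{eq:rec}
\nu_k=\nu_{k+1}+\dots+\nu_{k+n},\qquad k\ge0.
\end{equation}
By induction on $k$, every subset of $\{k,\dots,k+n\}$ with $n$ elements is basic. Choose real numbers $c_k$ with
\begin{equation}\label{eq:growth}
c_0\ge1,\qquad c_{k+1}\ge32\,c_k,
\end{equation}
for instance $c_k=32^k$. Put $\ell_k=\nu_k+c_k$ and $b_k=c_{k+1}+\dots+c_{k+n}-c_k$. Then
\begin{equation}\label{eq:rel}
\ell_{k+1}+\dots+\ell_{k+n}=\ell_k+b_k,
\end{equation}
and
\begin{equation}\label{eq:b}
c_{k+n}\le b_k\le2c_{k+n},\qquad b_{k+1}\ge16\,b_k.
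\end{equation}

\begin{rmk}
By \eqref{eq:rel}, the inequality $\ell_k\ge0$ cuts off the corner of the orthant $\{\ell_{k+1},\dots,\ell_{k+n}\ge0\}$. In toric terms this is the blow-up of a point, and the center of the $k$-th blow-up lies on the exceptional divisor of the $(k+1)$-th. The tower has a last blow-up but no first one.
\end{rmk}

We compare the bases of $N$ that occur by means of the norms
\[
S_k(x)=|\nu_k(x)|+\dots+|\nu_{k+n-1}(x)|.
\]
By \eqref{eq:rec} we have $|\nu_{k+n}(x)|\le S_k(x)$ and $|\nu_k(x)|\le S_{k+1}(x)$. Hence $S_{k+1}\le2S_k$ and $S_k\le2S_{k+1}$, so that
\begin{equation}\label{eq:S}
S_k\le2^{|k-j|}S_j\qquad\text{for all }j,k\ge0.
\end{equation}
Since $S_0=\|\cdot\|$, we obtain $|\nu_k|\le2^k$ and
\begin{equation}\label{eq:eight}
|\nu_k|^2/c_k\le8^{-k}.
\end{equation}

\subsection{The sequence is admissible}

Condition (A1) follows from \eqref{eq:eight}. We prove (A2) in a quantitative form, which will be used again in Section~\ref{sec:asym}.

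\begin{df}
The \emph{level} of a point $x\in P$ is the least $j\ge0$ with $\ell_j(x)\le b_j$. Its \emph{scale} is $\rho=\ell_{j-1}(x)$ if $j\ge1$, and $\rho=1$ if $j=0$.
\end{df}

The level exists by \eqref{eq:tail} and \eqref{eq:b}.

\begin{lem}\label{lem:level}
Let $x\in P$ have level $j$ and scale $\rho$.
\begin{enumerate}
\item We have $\rho\le6c_{j+n}$ and $S_{j+1}(x)\le6c_{j+n}$. If $j\ge1$, then also $\rho\ge c_j$ and $S_j(x)\le4\rho$.
\item There is a basic set $I\subset\{j,\dots,j+n\}$ such that
\begin{align*}
\ell_k(x)&\ge\rho/(3n)&&\text{for }k\le j+n,\ k\notin I,\\
\ell_{j+n+i}(x)&\ge32^i\rho/12&&\text{for }i\ge1.
\end{align*}
\end{enumerate}
In particular the sequence $(\ell_k)$ is admissible.
\end{lem}

\begin{proof}
All functions are evaluated at $x$. By \eqref{eq:rel} and the definition of $j$,
\begin{equation}\label{eq:window}
b_j\le\ell_{j+1}+\dots+\ell_{j+n}\le2b_j.
\end{equation}
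As $|\nu_k(x)|\le\ell_k+c_k$, it follows that $S_{j+1}\le2b_j+2c_{j+n}\le6c_{j+n}$. If $j\ge1$, then $\rho>b_{j-1}\ge c_{j+n-1}\ge c_j$, and
\[
\rho+b_{j-1}=\ell_j+\dots+\ell_{j+n-1}\le3b_j .
\]
Hence $S_j\le\rho+b_{j-1}+2c_{j+n-1}\le4\rho$, and $\rho\le3b_j\le6c_{j+n}$. The last two inequalities also hold for $j=0$. This proves (1).

By \eqref{eq:window}, there is an index $k\in\{j+1,\dots,j+n\}$ with $\ell_k\ge b_j/n\ge\rho/(3n)$. Let $I$ be its complement in $\{j,\dots,j+n\}$. Next, \eqref{eq:rel} gives $\ell_k\ge\ell_{k+1}-b_k$ for every $k$. So for $k<j$ we find, using \eqref{eq:b},
\[
\ell_k\ge\rho-\sum_{i\le j-2}b_i\ge\rho-\frac{b_{j-1}}{15}\ge\frac\rho2 .
\]
Finally, let $k=j+n+i$ with $i\ge1$. Then
\[
|\nu_k(x)|\le S_{j+1+i}\le6\cdot2^ic_{j+n}\le c_k/2,
\]
so that $\ell_k\ge c_k/2\ge32^ic_{j+n}/2\ge32^i\rho/12$. This proves (2), and shows that $x\in P_I$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

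\subsection{A recession cone without lattice points}

In this subsection $P$ and $X$ are the polyhedron and the K\"ahler manifold attached to the sequence of Section~\ref{sec:tower}.

\begin{lem}\label{lem:irrational}
We have $\rec(P)\ne\{0\}$ and $\rec(P)\cap\Z^n=\{0\}$.
\end{lem}

\begin{proof}
Let $\lambda\in(0,1)$ satisfy $\lambda+\dots+\lambda^n=1$, and put $\xi=(1,\lambda,\dots,\lambda^{n-1})$. By \eqref{eq:rec} we have $\nu_k(\xi)=\lambda^k$ for all $k$, so $\xi\in\rec(P)$.

Now let $m\in\rec(P)\cap\Z^n$. The numbers $\nu_k(m)$ are nonnegative integers, and by \eqref{eq:rec} they form a nonincreasing sequence. So they are eventually equal to a constant $a$. Then \eqref{eq:rec} gives $a=na$, whence $a=0$. Since any $n$ consecutive $\nu_k$ form a basis, $m=0$.
\end{proof}

\begin{thm}\label{thm:main}
The K\"ahler manifold $X$ is complete and noncompact, it has positive holomorphic sectional curvature, and $\caO(X)=\C$.
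\end{thm}

\begin{proof}
Completeness is part of Proposition~\ref{prop:kahler}. By Lemma~\ref{lem:irrational} the polyhedron $P$ is unbounded, so $X$ is noncompact. The same lemma and Proposition~\ref{prop:functions} give $\caO(X)=\C$.

It remains to check the hypothesis of Proposition~\ref{prop:positive}. If $\eta$ satisfies \eqref{eq:decay}, then $S_k(\eta)=O(8^{-k})$ by \eqref{eq:eight}. By \eqref{eq:S} we get $\|\eta\|\le2^kS_k(\eta)=O(4^{-k})$, so $\eta=0$.
\end{proof}

\begin{prop}\label{prop:more}
The manifold $X$ has the following further properties.
\begin{enumerate}
\item It is simply connected.
\item Every holomorphic section of $(\Omega^1_X)^{\otimes d}$, $d\ge1$, is zero.
\item It has no plurisubharmonic exhaustion function.
\item Its second Betti number is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_k\subset X$ be the zero set of $\ell_k$. If it is nonempty, it is a smooth complex hypersurface. Indeed, every chart that meets $D_k$ belongs to a basic set $I$ containing $k$, and by \eqref{eq:chichart} a suitable $\chi^m$ equals $Fw_k$ there. Moreover $D_k$ is connected, and it is compact because $\ell_{k+1}+\dots+\ell_{k+n}=b_k$ on it. The set $Z=X\setminus X^\circ=\mu^{-1}(\partial P)$ is the locally finite union of the $D_k$. The closed convex set $P$ is unbounded, has nonempty interior and contains no line, so $\partial P$ is homeomorphic to $\R^{n-1}$. Hence $Z$ is connected and noncompact, and infinitely many $D_k$ are nonempty.

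Let $x_0\in V$ be the point with $\ell_0=\dots=\ell_{n-1}=0$. Then $S_0(x_0)\le2c_{n-1}$, and for $i\ge1$
\[
|\nu_{n-1+i}(x_0)|\le S_i(x_0)\le2^{i+1}c_{n-1}\le c_{n-1+i}.
\]
So $x_0\in P$, and $\mu^{-1}(x_0)$ is a single point $q_0$, fixed by $T$.

(1) As $Z$ has real codimension two, $\pi_1(X^\circ)\to\pi_1(X)$ is surjective. The group $\pi_1(X^\circ)$ is generated by loops in one orbit of $T$, and these contract when the orbit is moved to $q_0$.

(2) The action of $T$ gives $n$ holomorphic vector fields, which form a frame on $X^\circ$ and vanish at $q_0$. Evaluating a holomorphic tensor on any $d$-tuple of them gives a holomorphic function. This function is constant and vanishes at $q_0$. So the tensor is zero.

(3) A plurisubharmonic function is constant, possibly $-\infty$, on each $D_k$. It is therefore constant on the closed noncompact set $Z$, and cannot be an exhaustion.

(4) Consider the exact sequence
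\[
H^1(X^\circ,\R)\longrightarrow H^2(X,X^\circ;\R)\longrightarrow H^2(X,\R).
\]
The first term has dimension $n$. By duality the middle term is the top Borel--Moore homology of $Z$, which is a product of one copy of $\R$ for each nonempty $D_k$.
\end{proof}

This completes the proof of Theorem~\ref{intro:main}.

\subsection{Arbitrary recession cones}

By a \emph{Delzant polyhedron} we mean a polyhedron of dimension $n$ in $V$, with finitely many facets and at least one vertex, such that the primitive inward normals at each vertex form a basis of $N$. We use two standard facts about its normal fan and its subdivisions. First, a finite rational simplicial fan can be made smooth by finitely many star subdivisions, each at a primitive lattice vector lying in no smooth cone \cite[Section~2.6]{Fulton}. Second, if the fan is the normal fan of a polyhedron $Q$, then its star subdivision at $\nu$ is the normal fan of $Q\cap\{\nu\ge\min_Q\nu+\epsilon\}$ for all small $\epsilon>0$.

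\begin{lem}\label{lem:step}
Let $Q$ be a Delzant polyhedron with $0$ in its interior, and let $\tau\subset N_\R$ be the cone generated by its inward normals. Let $\nu\in N\setminus\tau$ be primitive and let $\delta>0$. Then there are finitely many inequalities $\nu'_i+c'_i\ge0$, with $\nu'_i$ primitive and $c_i'>0$, with the following properties.
\begin{enumerate}
\item Together with the facet inequalities of $Q$, they are the facet inequalities of a Delzant polyhedron, whose inward normals generate the cone $\tau+\R_{\ge0}\nu$.
\item We have $\sum_i|\nu_i'|^2/c_i'\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c>0$ be so large that $\nu>-c$ at all vertices of $Q$, and put $Q_c=Q\cap\{\nu+c\ge0\}$. The hyperplane $\nu=-c$ meets exactly those faces of $Q$ on which $\nu$ is unbounded below, and it meets them transversally. So the normal fan of $Q_c$ is simplicial, is independent of $c$, and contains the normal fan of $Q$.

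Fix a sequence of star subdivisions as above that makes this fan smooth, and realize it by successive truncations of $Q_c$. Let $\nu'$ be one of the vectors used. If the truncations are small enough, the corresponding inequality $\nu'+c'\ge0$ has $c'\ge-\min_{Q_c}\nu'-1$. The cones of the normal fan of $Q$ are smooth, so they are never subdivided and $\nu'\notin\tau$. Thus $\nu'$ is unbounded below on $Q$, and $\min_{Q_c}\nu'\to-\infty$ as $c\to\infty$. The new normals do not depend on $c$, so (2) holds for $c$ large.
\end{proof}

\begin{thm}\label{thm:cone}
Let $\sigma\subset V$ be a nonzero closed convex cone containing no line. Then there is an admissible sequence with $\rec(P)=\sigma$ such that $X$ has positive holomorphic sectional curvature. The manifold $X$ is complete and noncompact, and the set of weights of $\caO(X)$ is $\sigma\cap\Z^n$.
\end{thm}

\begin{proof}
The dual cone $\sigma^\vee\subset N_\R$ has nonempty interior. So it is the closure of the cone generated by its lattice points, and it contains a basis $e_1,\dots,e_n$ of $N$. Start with the Delzant polyhedron $Q_0=\{e_i+1\ge0,\ 1\le i\le n\}$, and enumerate the primitive lattice vectors of $\sigma^\vee$. If the $j$-th vector lies in the cone generated by the normals of $Q_{j-1}$, put $Q_j=Q_{j-1}$. Otherwise obtain $Q_j$ from $Q_{j-1}$ and this vector by Lemma~\ref{lem:step}, with $\delta=2^{-j}$.

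Let $(\ell_k)$ list, without repetition, the affine functions defining the facets of all the $Q_j$, together with the auxiliary functions
\begin{equation}\label{eq:aux}
e_i+2^h,\qquad 1\le i\le n,\quad h\ge1.
\end{equation}
The auxiliary functions are positive on $Q_0$, so $P=\bigcap_jQ_j$. Condition (A1) holds by construction. To check (A2), let $x\in P$. By \eqref{eq:tail} only finitely many $\ell_k$ vanish at $x$, and for large $j$ they all define facets of $Q_j$. The intersection of these facets contains a vertex of $Q_j$, and the facets through that vertex give a basic set $I$ with $x\in P_I$.

The $\nu_k$ lie in $\sigma^\vee$ and generate a dense subcone of it, so $\rec(P)=\sigma$. If $\eta$ satisfies \eqref{eq:decay}, then the functions \eqref{eq:aux} give $e_i(\eta)=O(2^{-h})$ as $h\to\infty$, so $\eta=0$. The theorem now follows from Propositions~\ref{prop:kahler}, \ref{prop:positive} and~\ref{prop:functions}.
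\end{proof}

\section{The asymptotic geometry of the example}\label{sec:asym}

We return to the sequence of Section~\ref{sec:tower}. Fix $p\in\mu^{-1}(0)$, let $r$ be the distance from $p$, and let $r_0$ be the diameter of $\mu^{-1}(0)$. The letter $C$ denotes positive constants that depend only on $n$.

\begin{lem}\label{lem:dist}
Let $x\in P$, $j\ge0$ and $0<\rho\le6c_{j+n}$ satisfy $S_j(x)\le4\rho$. Then $r\le r_0+C(2^j\rho)^{1/2}$ on $\mu^{-1}(x)$.
\end{lem}

\begin{proof}
For $0\le\lambda\le1$ we have
\[
\ell_k(\lambda x)=(1-\lambda)c_k+\lambda\ell_k(x)\ge\lambda(1-\lambda)\bigl(c_k+\ell_k(x)\bigr).
\]
By \eqref{eq:metric}, for each fixed $\theta$ the path $\lambda\mapsto(\lambda x,\theta)$ has length at most
\[
\frac12\int_0^1\frac{\sqrt E\,d\lambda}{\sqrt{\lambda(1-\lambda)}}=\frac\pi2\sqrt E,
\qquad\text{where}\quad E=\sum_k\frac{\nu_k(x)^2}{c_k+\ell_k(x)}.
\]
The $k$-th term of $E$ is at most $|\nu_k(x)|$, and also at most $\nu_k(x)^2/c_k$. We use the first bound for $k<j+n$ and the second for $k=j+n+i$, $i\ge0$. As $|\nu_k(x)|\le2^{|k-j|}\cdot4\rho$ by \eqref{eq:S}, we obtain
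\[
E\le4\rho\sum_{k<j+n}2^{|k-j|}+\sum_{i\ge0}\frac{16\rho^2\,4^{n+i}}{32^ic_{j+n}}\le C2^j\rho.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Rm}
If $x\in P^\circ$ has level $j$ and scale $\rho$, then $|\Rm|\le C4^j/\rho$ on $\mu^{-1}(x)$.
\end{lem}

\begin{proof}
Let $v$ be a unit vector, let $a_k$ be as in Lemma~\ref{lem:curv}, and let $I$ be as in Lemma~\ref{lem:level}. Define $\eta\in V$ by $\nu_k(\eta)=a_k$ for $k\in I$. By \eqref{eq:rec}, the remaining form among $\nu_j,\dots,\nu_{j+n}$ has absolute value at most $\sum a_k=1$ at $\eta$. So $S_j(\eta)\le2$, and \eqref{eq:S} gives $|a_k-\nu_k(\eta)|\le3\cdot2^{|k-j|}$ for all $k$. Inserting $\eta$ in \eqref{eq:K} and using Lemma~\ref{lem:level}(2), we find
\[
0\le K(v)\le36\sum_{k\notin I}\frac{4^{|k-j|}}{\ell_k(x)}
\le\frac C\rho\Bigl(\sum_{k\le j+n}4^{|k-j|}+\sum_{i\ge1}\frac{4^{n+i}}{32^i}\Bigr)\le\frac{C4^j}\rho .
\]
We conclude by \eqref{eq:polar}.
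\end{proof}

\begin{lem}\label{lem:vol}
If $R\ge2r_0$ and $R^2\le c_{j+n}$, then $\vol B(p,R)\ge C^{-1}2^{-nj}R^{2n}$.
\end{lem}

\begin{proof}
Put $\rho=\epsilon2^{-j}R^2$ with $0<\epsilon\le1/2$, and consider the parallelepiped
\[
A=\{x\in V\mid0\le\nu_k(x)\le\rho/n\ \text{ for }j\le k<j+n\}.
\]
It has Lebesgue measure $(\rho/n)^n$, and $S_j\le\rho$ on it. Let $x\in A$. By \eqref{eq:rec} we have $\nu_k(x)\ge0$ for all $k<j+n$. For $k=j+n+i$ with $i\ge0$ we have
\[
|\nu_k(x)|\le S_{j+1+i}(x)\le2^{i+1}\rho\le2^ic_{j+n}\le c_k.
\]
Thus $A\subset P$. If $\epsilon$ is small enough, depending only on $n$, then Lemma~\ref{lem:dist} shows that $\mu^{-1}(A)\subset B(p,R)$. Now apply \eqref{eq:volume}.
\end{proof}

\begin{thm}\label{thm:asym}
Let $\psi\colon[0,\infty)\to[1,\infty)$ be continuous, nondecreasing and unbounded. Choose the numbers $c_j$ so that \eqref{eq:growth} holds and
\begin{equation}\label{eq:choice}
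\psi\bigl(2^{-j}\sqrt{c_j}\bigr)\ge16^{nj}\qquad\text{for all }j.
\end{equation}
Then $\vol B(p,R)\ge R^{2n}/\psi(R)$ for all large $R$, and $|\Rm|\le\psi(r)/r^2$ outside a compact set.
\end{thm}

\begin{proof}
For large $R$, choose $j\ge1$ with $c_{j+n-1}<R^2\le c_{j+n}$. Then \eqref{eq:choice} gives $2^{nj}\le\psi(R)^{1/2}$. By Lemma~\ref{lem:vol},
\[
\vol B(p,R)\ge C^{-1}R^{2n}\psi(R)^{-1/2}.
\]

For the curvature, note that the points of level $0$ form a bounded subset of $P$, by Lemma~\ref{lem:level}(1). So we may consider a point of $X^\circ$ with $r\ge2r_0$, lying over a point of level $j\ge1$ and scale $\rho$. Lemmas~\ref{lem:level}, \ref{lem:dist} and~\ref{lem:Rm} give
\[
\rho\ge c_j,\qquad r^2\le C2^j\rho,\qquad|\Rm|\le C4^j/\rho .
\]
If $r^2\le4^{-j}c_j$, the first and third inequalities yield $r^2|\Rm|\le C$. Otherwise the second and third yield $r^2|\Rm|\le C8^j$, and $8^j\le\psi(r)^{1/2}$ by \eqref{eq:choice}. In both cases $r^2|\Rm|\le C\psi(r)^{1/2}$. By continuity this holds at all points of $X$ outside a compact set. Since $\psi$ tends to infinity, the constants can be absorbed in both estimates.
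\end{proof}

\begin{rmk}
Among the metrics of Section~\ref{sec:general}, the volume estimate cannot be improved. The function $f$ in the proof of Proposition~\ref{prop:kahler} has bounded gradient, so $\|\mu\|=O(R^2)$ on $B(p,R)$. As $R\to\infty$ the sets $R^{-2}P$ decrease to $\rec(P)$. If $\caO(X)=\C$, this cone contains no nonzero lattice point and therefore has measure zero. By \eqref{eq:volume} it follows that $\vol B(p,R)=o(R^{2n})$.
\end{rmk}

\end{document}
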